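\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\card}{card}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf Entropy and percolation\\[1ex] on the three dot system}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $e_1,e_2$ be the canonical basis of $\Z^2$. Ledrappier's three dot system \cite{Le} is the compact group
$$X=\{x\in\F_2^{\Z^2}\mid x_p+x_{p+e_1}+x_{p+e_2}=0\mbox{ for all }p\in\Z^2\},$$
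on which $\Z^2$ acts by the automorphisms $(T_px)_{p'}=x_{p+p'}$. We put $T=T_{e_1}$ and $S=T_{e_2}$. Measures on $X$ are Borel probability measures, and the words invariant and ergodic refer to the action of $\Z^2$ unless a transformation is named. The entropy $h(\mu)$ of an invariant measure is that of $T$. It lies in $[0,\log2]$.

The description of the invariant measures of $X$ is the analogue in characteristic $2$ of Furstenberg's problem on multiplication by $2$ and $3$ \cite{Fu}. Host, Maass and Mart\'inez \cite{HMM} proved that an invariant measure which is ergodic for $T$ and has positive entropy is the Haar measure. Without the first hypothesis, Einsiedler \cite{Ei} obtained invariant measures of every entropy. See \cite{Pi}, \cite{RY} and \cite{Ta} for later work.

Quint \cite{Qu} approached the question through the following percolation. Given $x$ in $X$, call a site $p\in\Z^2$ occupied if $x_p=1$. Exactly one of $p+e_1$ and $p+e_2$ is then occupied, and we denote it by $\sigma_x(p)$. Let $Z_r(x)$ be the image of $\sigma_x^r$. The set $Z(x)=\bigcap_rZ_r(x)$ consists of the sites with infinitely many antecedents. We write $Z_r$ and $Z$ for the sets of $x$ such that $0\in Z_r(x)$ and $0\in Z(x)$. The main theorem of \cite{Qu} says that an atomless ergodic measure $\mu$ is of one of two types.
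\begin{itemize}
\item {\em Tree type}: $\mu(Z)=0$ and, for almost every $x$, any two trajectories of $\sigma_x$ meet.
\item {\em Ribbon type}: $\mu(Z)>0$ and, for almost every $x$, the map $\sigma_x$ is a bijection of $Z(x)$. Its orbits, the ribbons, are infinite in number, and every trajectory ends in one of them.
\end{itemize}
Quint showed that the Haar measure is of tree type and gave one measure of ribbon type, whose entropy is $\frac12\log2$. Chaika and Krishnan \cite{CK1} later established the dichotomy for general stationary coalescing walks in the plane. In \cite{CK2} they ask whether entropy or mixing can separate the two cases, and show that positive entropy does not do so in that generality.

Our first result determines exactly what entropy says about the type.

\begin{ThmA}
Let $\mu$ be an atomless ergodic measure on $X$. If $h(\mu)>\frac12\log2$, then $\mu$ is of tree type. Moreover,
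\begin{enumerate}
\item[(i)] the set of entropies of measures of ribbon type is $[0,\frac12\log2]$;
\item[(ii)] the set of entropies of measures of tree type is $[0,\log2]$.
\end{enumerate}
\end{ThmA}

One might hope that tree type, together with an assumption excluding periodic behaviour, characterises the Haar measure. Our second result shows that it does not. It also shows that ribbons are destroyed by arbitrarily small perturbations.

\begin{ThmB}
There are atomless invariant measures $\eta_s$, $s>0$, of zero entropy, with $\eta_s*\eta_t=\eta_{s+t}$ and $\eta_s\{x_0=1\}=\frac12(1-e^{-2s})$, which have the following properties.
\begin{enumerate}
\item[(i)] For all $F,G$ in $L^2(\eta_s)$ with zero mean,
$$\limsup_{p\to\infty}|\langle F\circ T_p,G\rangle|\leq\tfrac12\|F\|_2\|G\|_2.$$
In particular $\eta_s$ is mildly mixing, and every $T_p$, $p\neq0$, is weakly mixing for $\eta_s$.
\item[(ii)] For every ergodic measure $\mu$, the measure $\mu*\eta_s$ is atomless, ergodic, of tree type, and has the same entropy as $\mu$. In particular $\eta_s$ is of tree type.
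\end{enumerate}
\end{ThmB}

Thus the entropy hypothesis cannot be removed from the theorem of \cite{HMM}, even for mildly mixing measures. Mild mixing cannot be replaced by mixing (Remark \ref{mixing}). We know of no earlier weakly mixing measure on $X$ besides the Haar measure and $\delta_0$, and the existence of atomless invariant measures of zero entropy is listed as open in \cite{Ta}. Theorem B also implies that tree type is generic among ergodic measures (Corollary \ref{generic}). One natural question is not settled here: we do not know whether a measure of ribbon type can be weakly mixing.

Sections \ref{conditional} and \ref{trajectories} contain preliminary results on conditional measures and on trajectories. The bound $\frac12\log2$ is proved in Section \ref{bound}. The measures $\eta_s$ are built in Section \ref{poisson}, and the proof of Theorem B is completed in Section \ref{tree}. Section \ref{ribbon} provides the examples required by Theorem A.

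Section \ref{conditional} adapts an argument of \cite{HMM}, \cite{Ei} and \cite{Pi}; see also \cite{Ta}. The idea of acting on trajectories by changing the future of a configuration comes from Quint's treatment of the Haar measure, and is akin to the argument of Licea and Newman \cite{LN}. Poisson processes over infinite invariant measures are a classical source of weakly mixing infinitely divisible processes \cite{Ro}. Section \ref{ribbon} builds on examples of Einsiedler and of Quint.

\section{The conditional measures}
\label{conditional}

We begin with some notation. The dual group of $X$ is the ring $\F_2[t,t^{-1},(1+t)^{-1}]$, where $T$ and $S$ act as $t$ and $1+t$. Its proper quotients are finite, so the proper closed invariant subgroups of $X$ are finite. In particular each $T_p$, $p\neq0$, has finitely many fixed points. If $q$ is a power of $2$, every $x$ in $X$ satisfies
\begin{equation}\label{frobenius}
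x_p=x_{p+qe_1}+x_{p+qe_2}.
\end{equation}

Row $n$ is the set of sites $(k,l)$ with $k+l=n$, ordered by $k$. The map $U=TS^{-1}$ shifts each row. The values of $x$ on row $n+1$ determine those on row $n$. Conversely, the values on row $n$ determine those on row $n+1$ up to the exchange of $0$ and $1$. We set
$$\Delta_n=\{(k,l)\in\N^2\mid k+l\leq n\},\qquad I_n=\{(k,l)\in\N^2\mid k+l=n\},$$
and we write $|p|$ for the supremum norm of $p$.

Let $\mu$ be an invariant measure and let $H_n$ be the entropy of the restriction of $x$ to $\Delta_n$. This restriction is determined by any one of the three sides of the triangle. Hence
$$h(\mu)=\lim_n\frac{H_n}{n+1}=\inf_n\frac{H_n}{n+1},$$
and this number is also the entropy of $S$ and of $U$. The function $h$ is affine and upper semicontinuous.

Let $X_n$ be the group of restrictions of elements of $X$ to the rows $\leq n$, and let $\cP_n$ be the $\sigma$-algebra generated by these rows. We use the same letter for a point of $X$ and its image in $X_n$. For $m\leq n$, let $K_{m,n}$ be the subgroup of $X_n$ formed by the elements vanishing on the rows $\leq m$. It has dimension $n-m$ over $\F_2$. The {\em level} of a nonzero element of $K_{m,n}$ is the first row on which it does not vanish; it is identically $1$ on that row. By \eqref{frobenius}, if $q\geq n-m$ is a power of $2$, then $U^q$ fixes every element of $K_{m,n}$.

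\begin{Prop}\label{cosets}
Let $\mu$ be an invariant measure, let $m<n$, and let $q\geq n-m$ be a power of $2$. There is a $\cP_m$-measurable and $U^q$-invariant family of subgroups $G_{m,n}(x)$ of $K_{m,n}$ such that, given $\cP_m$, the image of $x$ in $X_n$ is uniformly distributed on $x+G_{m,n}(x)$. Moreover,
$$\log2\int\dim G_{m,n}\,d\mu=(n-m)h(\mu).$$
\end{Prop}

The proposition rests on the following lemma.

\begin{Lem}\label{past}
For $m<n$, we have $H(\cP_n|\cP_m)=(n-m)h(\mu)$. For every $q\geq1$ and every $m$, the $\sigma$-algebra $\mathcal I$ of $U^q$-invariant sets is contained in $\cP_m$ modulo $\mu$.
\end{Lem}

\begin{proof}
Let $\mathcal A$ be either $\mathcal I$ or the trivial $\sigma$-algebra. It is preserved by all translations. Let $a_i$ be the entropy of $x|_{I_i}$ given $\mathcal A$. Conditioning on the ergodic components of $U^q$ does not change the entropy rate of a row, so $a_i/i\to h(\mu)$ in both cases.

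For any $p$ in $I_{i+1}$, knowing $x|_{I_{i+1}}$ amounts to knowing $x|_{I_i}$ and $x_p$. Thus $a_{i+1}-a_i$ is the entropy of $x_p$ given $x|_{I_i}$ and $\mathcal A$. Take $p$ in the middle of $I_{i+1}$ and translate it to $e_1$. The martingale theorem gives $a_{i+1}-a_i\to H(x_{e_1}|\cP_0\vee\mathcal A)$, and this limit must be $h(\mu)$. By translation and the chain rule,
$$H(\cP_n|\cP_m\vee\mathcal I)=(n-m)h(\mu)=H(\cP_n|\cP_m).$$
So $\cP_n$ and $\mathcal I$ are independent given $\cP_m$. Letting $n\to\infty$, we see that $\mathcal I$ is independent of itself given $\cP_m$, which is the second assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cosets}]
For $y$ in $K_{m,n}$, let $w_x(y)$ be the conditional probability, given $\cP_m$, of the element $x+y$ of $X_n$. Almost surely $w_x(0)>0$, and by definition $w_{x+y}(y')=w_x(y+y')$.

The map $U^q$ preserves $\mu$ and $\cP_m$ and fixes $K_{m,n}$ pointwise. Hence $x\mapsto w_x$ is $U^q$-invariant. By Lemma \ref{past} it is $\cP_m$-measurable, so that almost surely $w_{x+y}=w_x$ whenever $w_x(y)>0$. In other words, $w_x$ is invariant under translation by every element of its support. This support is therefore a subgroup $G_{m,n}(x)$, on which $w_x$ is uniform. The last formula follows from Lemma \ref{past}.
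\end{proof}

\section{The trajectories}
\label{trajectories}

In this section we show that, by changing the future of a configuration inside a subgroup, one can steer a trajectory without affecting the mean position of a second one.

We extend $\sigma_x$ to all sites by setting $\tau_x(p)=p+e_1$ if $x_{p+e_1}=1$, and $\tau_x(p)=p+e_2$ otherwise. The map $\tau_x$ increases the first coordinate by $0$ or $1$, so it is nondecreasing from each row to the next.

Fix $n\geq1$. For $z$ in $X_n$ and $k$ in $\Z$, let $t_k(z)$ be the number of steps $e_1$ among the first $n$ steps of the $\tau_z$-trajectory of $(k,-k)$. It depends only on the restriction of $z$ to the triangle $D_k=(k,-k)+\Delta_n$.

Let $G$ be a subgroup of $K_{-n,n}$. Put $G_0=G\cap K_{0,n}$, let $A_k$ be the group of elements of $G$ vanishing on $D_k$, and set
\begin{equation}\label{rk}
r_k=\dim G_0+\dim A_k+\dim A_{k+n}-\dim G.
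\end{equation}
This is a periodic function of $k$: any power of $2$ which is at least $2n$ is a period.

\begin{Prop}\label{steering}
Let $C\subset X_n$ be a coset of $G$ and let $k\in\Z$. There are maps $\phi,\psi:C\to C$, which do not change the rows $\leq0$, such that
\begin{align*}
t_k\circ\phi&\geq r_k, & \sum_{z\in C}t_{k+n}(\phi(z))&=\sum_{z\in C}t_{k+n}(z),\\
t_{k+n}\circ\psi&\leq n-r_k, & \sum_{z\in C}t_k(\psi(z))&=\sum_{z\in C}t_k(z).
\end{align*}
\end{Prop}

\begin{proof}
The top sides of $D_k$ and $D_{k+n}$ cover the top side of the triangle $(k,-k-n)+\Delta_{2n}$. An element of $A_k\cap A_{k+n}$ therefore vanishes on that triangle, which meets all the rows from $-n$ to $n$. A nonzero element of $G$ is identically $1$ on one of these rows, so $A_k\cap A_{k+n}=0$. Consequently the group
$$B=G_0\cap(A_k+A_{k+n})$$
has dimension at least $r_k$.

Each $K_{i,n}$ has codimension $1$ in $K_{i-1,n}$, so the nonzero elements of $B$ have exactly $\dim B$ different levels, all in $\{1,\ldots,n\}$. Adding an element of level $i$ to $z$ preserves the first $i-1$ steps of a trajectory issued from row $0$, and changes its $i$-th step. Going through the levels in increasing order, we find $b(z)$ in $B$ with $t_k(z+b(z))\geq r_k$. Since $t_k$ is invariant under $A_k$, we may take $b$ constant on each coset of $A_k$. Set $\phi(z)=z+b(z)$.

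Write $b(z)=a(z)+a'(z)$ with $a(z)\in A_k$ and $a'(z)\in A_{k+n}$. Then $t_{k+n}(\phi(z))=t_{k+n}(z+a(z))$. The map $z\mapsto z+a(z)$ is a translation on each coset of $A_k$, hence a permutation of $C$. This gives the first line of the statement. For the second, exchange the roles of the two triangles and force steps $e_2$ in place of steps $e_1$.
\end{proof}

\section{Proof of the entropy bound}
\label{bound}

Throughout this section $\mu$ is of ribbon type. We prove the following.

\begin{Prop}\label{half}
We have $h(\mu)\leq\frac12\log2$.
\end{Prop}

The idea is to look at the places where the ribbons are as dense as possible. If the entropy exceeded $\frac12\log2$, Proposition \ref{steering} would allow us to compress them further.

Let $M_\ell(x)$ be the largest number of sites of $Z(x)$ among $\ell$ consecutive sites of row $0$. This is a $U$-invariant function of $x$, and it is subadditive in $\ell$.

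\begin{Lem}\label{maxdensity}
There is a constant $\bar\rho>0$ such that, almost surely, $\bar\rho=\lim_\ell M_\ell/\ell=\inf_{\ell\geq1}M_\ell/\ell$. The functions
$$\varepsilon_n=\max_{0\leq\ell\leq2n+1}(M_\ell-\bar\rho\ell)$$
satisfy $\int\varepsilon_n\,d\mu=o(n)$.
\end{Lem}

\begin{proof}
By subadditivity the limit $\bar\rho(x)$ exists and equals the infimum. As $\sigma_x$ is injective on $Z(x)$, we have $M_\ell(x)\leq M_{\ell+1}(Tx)$, whence $\bar\rho\leq\bar\rho\circ T$ almost surely. So $\bar\rho$ is invariant under $T$ as well as under $U$, and it is constant. It is at least $\mu(Z)$, because $\int M_\ell\,d\mu\geq\ell\mu(Z)$. Finally, $\varepsilon_n/n$ is bounded and tends to $0$ almost surely.
\end{proof}

\begin{proof}[Proof of Proposition \ref{half}]
Fix $n\geq1$ and a power of two $q\geq2n$. We apply Section \ref{trajectories} to the group $G=G_{-n,n}(x)$ and the coset $C=x+G$ in $X_n$. For $z$ in $X_n$, the trace of $Z(z)$ on a row is well defined and depends only on that row and the earlier ones.

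The function $\varepsilon=\varepsilon_n\circ T^n$ is $U$-invariant, hence $\cP_{-n}$-measurable by Lemma \ref{past}. By Proposition \ref{cosets}, for almost every $x$, the following holds for {\em all} $z$ in $C$:
\begin{enumerate}
\item[(a)] $\sigma_z$ is injective on the sites of $Z(z)$ in the rows $<n$;
\item[(b)] for $\ell\leq2n+1$, any $\ell$ consecutive sites of row $n$ contain at most $\bar\rho\ell+\varepsilon(x)$ sites of $Z(z)$.
\end{enumerate}
Also, for almost every $x$:
\begin{enumerate}
\item[(c)] for each $L$, some $L$ consecutive sites of row $-n$ contain at least $\bar\rho L$ sites of $Z(x)$.
\end{enumerate}
Fix such an $x$.

Let $N_k(z)$ be the number of sites of $Z(z)$ of the form $(i,-i)$ with $k\leq i\leq k+n$. The map $\tau_z^n$ sends them injectively to sites of $Z(z)$ in row $n$ whose first coordinate lies between $k+t_k(z)$ and $k+n+t_{k+n}(z)$. By (b),
$$N_k(z)\leq\bar\rho\,\bigl(n+1+t_{k+n}(z)-t_k(z)\bigr)+\varepsilon(x).$$
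We apply this to $\phi(z)$ and $\psi(z)$, for which $N_k$ takes the same value as for $z$. Denoting averages over $C$ by a bar, we get
\begin{align*}
\bar N_k&\leq\bar\rho\,(n+1+\bar t_{k+n}-r_k)+\varepsilon(x),\\
\bar N_k&\leq\bar\rho\,(2n+1-r_k-\bar t_k)+\varepsilon(x),
\end{align*}
and therefore
\begin{equation}\label{compression}
2\bar N_k\leq\bar\rho\,(3n+2-2r_k+\bar t_{k+n}-\bar t_k)+2\varepsilon(x).
\end{equation}

Now take $L$ sites as in (c), with first coordinates $k_0,\ldots,k_0+L-1$. Every $z$ in $C$ agrees with $x$ on the rows $\leq-n$. By (a), the set $Z(z)$ thus has at least $\bar\rho L$ sites in row $0$ with first coordinate in $[k_0,k_0+L-1+n]$. If $J=[k_0-n,k_0+L-1+n]$, it follows that
$$\sum_{k\in J}\bar N_k\geq(n+1)\bar\rho L.$$
On the other hand, the sum of $\bar t_{k+n}-\bar t_k$ over $J$ telescopes and is at most $n^2$. Sum \eqref{compression} over $J$, divide by $L$, and let $L\to\infty$. Since $r_k$ has period $q$, we obtain
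\begin{equation}\label{meanr}
\frac1q\sum_{k=0}^{q-1}r_k\leq\frac n2+\frac{\varepsilon(x)}{\bar\rho}.
\end{equation}

It remains to integrate in $x$. Given $\cP_0$, the image of $x$ in $X_n$ is uniform on $x+G_0$, so $G_0=G_{0,n}(x)$. Given $\cP_{-n}$, the restriction $x|_{D_k}$ is uniform on a set of $\card(G/A_k)$ elements. Hence
$$\log2\int\dim G_0\,d\mu=nh(\mu),\qquad\log2\int\dim G\,d\mu=2nh(\mu),$$
$$\log2\int(\dim G-\dim A_k)\,d\mu\leq H_n.$$
By \eqref{rk}, $\log2\int r_k\,d\mu\geq3nh(\mu)-2H_n=nh(\mu)-o(n)$, uniformly in $k$. With \eqref{meanr} and Lemma \ref{maxdensity}, this gives $nh(\mu)\leq\frac n2\log2+o(n)$.
\end{proof}

\section{A mildly mixing measure}
\label{poisson}

We construct $\eta_s$ by adding modulo $2$ a Poisson family of infinite Sierpi\'nski gaskets. We first describe the space of gaskets.

Let $\Sigma$ be the set of pairs of $2$-adic integers, neither of which belongs to $\Z$, having no binary digit $1$ in a common position. With $D=\{0,e_1,e_2\}$, it is the disjoint union of the sets $a+2\Sigma$, $a\in D$. It carries the probability measure for which the pairs of digits are independent and uniform in $D$.

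A {\em cell} of order $j$ is a set $a+2^j\Sigma$ with $a\in\{0,\ldots,2^j-1\}^2$. We give it the image of this probability measure multiplied by $3^{-j}$. Each cell of order $j$ is the union of three cells of order $j+1$, and the measures are compatible. We obtain a $\sigma$-finite measure $\nu$ on the union $\Omega$ of all cells, with $\nu(\Sigma)=1$.

Adding $p\in\Z^2$ to a point of $\Omega$ changes only finitely many digits, so $\Omega$ is stable under $\Z^2$. On the set of points in cells of order $j$ for which only the first $j$ digits change, this translation preserves $\nu$. These sets increase to $\Omega$, so $\nu$ is invariant under $\Z^2$.

For $\omega$ in $\Omega$ and $p$ in $\Z^2$, put $g^\omega_p=\mathbf 1_\Sigma(\omega-p)$. By Lucas' theorem, $g^\omega$ is a $2$-adic translate of Pascal's triangle modulo $2$.

\begin{Lem}\label{gasket}
For every $\omega$ in $\Omega$, the configuration $g^\omega$ belongs to $X$.
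\end{Lem}

\begin{proof}
We must show that an even number of the points $\omega$, $\omega-e_1$, $\omega-e_2$ lie in $\Sigma$. Let $j$ be the first position where the pair of digits of $\omega$ is not $(0,0)$.

Suppose this pair is $(1,0)$. Then $\omega-e_2$ has the pair $(1,1)$ in position $j$ and is not in $\Sigma$. The points $\omega$ and $\omega-e_1$ have no common $1$ up to position $j$ and have the same digits afterwards, so both or neither lie in $\Sigma$. The case of $(0,1)$ is symmetric. If the pair is $(1,1)$, then $\omega\notin\Sigma$, and the same reasoning applies to $\omega-e_1$ and $\omega-e_2$.
\end{proof}

Let $\Pi$ be a Poisson process on $\Omega$ with intensity $s\nu$. We define $\eta_s$ as the law of
$$x=\sum_{\omega\in\Pi}g^\omega,\qquad\mbox{that is,}\qquad x_p=\Pi(\Sigma+p)\bmod2.$$
Each $\Pi(\Sigma+p)$ is a Poisson variable with mean $s$, so $x$ is almost surely a well defined element of $X$. The measure $\eta_s$ is invariant, $\eta_s*\eta_t=\eta_{s+t}$, and $\eta_s\{x_0=1\}=\frac12(1-e^{-2s})$.

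\begin{Prop}\label{mild}
The measure $\eta_s$ satisfies assertion (i) of Theorem B. It has no atoms and its entropy is zero.
\end{Prop}

The proof uses the following estimate on the overlap of two gaskets.

\begin{Lem}\label{overlap}
For every $p\neq0$, we have $\nu(\Sigma\cap(\Sigma+p))\leq\frac12$.
\end{Lem}

\begin{proof}
Set $c(p)=\nu(\Sigma\cap(\Sigma+p))$ and $c^*=\sup_{p\neq0}c(p)$. Splitting according to the first digits gives
$$c(p)=\frac13\sum c\left(\frac{p+a-a'}2\right),$$
the sum being over the $(a,a')$ in $D^2$ with $p+a-a'\in2\Z^2$. If $p\in2\Z^2$, this reads $c(p)=c(p/2)$. Otherwise there are exactly two terms. Their arguments are distinct, so at most one of them is $0$. Hence $c^*\leq\frac13(1+c^*)$, that is, $c^*\leq\frac12$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mild}]
Let $E_j\subset L^2(s\nu)$ be spanned by the indicator functions of the cells of order $j$. These spaces increase and their union is dense. Let $|p|\geq2^j$ and let $A=a+2^j\Sigma$ be a cell. Write $a+p=a'+2^jp'$ with $a'\in\{0,\ldots,2^j-1\}^2$; then $p'\neq0$. The only cell of order $j$ which $A+p$ can meet is $A'=a'+2^j\Sigma$, and
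$$\nu((A+p)\cap A')=3^{-j}c(p')\leq\tfrac12\nu(A).$$
Since $A\mapsto A'$ is a permutation of the cells, the compression to $E_j$ of the translation by $p$ has norm at most $\frac12$.

We now use the chaos expansion \cite[Chapter 18]{LP}. The square integrable functions of $\Pi$ with zero mean form the Hilbert sum of the symmetric tensor powers $L^2(s\nu)^{\odot i}$, $i\geq1$, and a transformation preserving $\nu$ acts on the $i$-th summand by its $i$-th tensor power. For $|p|\geq2^j$, the compression of the translation by $p$ to $\bigoplus_{i\geq1}E_j^{\odot i}$ therefore has norm at most $\frac12$. The union of these spaces is dense, which proves the inequality of Theorem B for all functions of $\Pi$, and in particular for functions of $x$.

It follows that no nonconstant $F$ in $L^2(\eta_s)$ satisfies $F\circ T_{p_i}\to F$ along a sequence $p_i\to\infty$. This is mild mixing. It also follows that no $T_p$, $p\neq0$, has a nonconstant eigenfunction. If $\eta_s$ had an atom, it would then be carried by a fixed point of the action, hence equal to $\delta_0$, which it is not.

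Finally, $U$ is ergodic for $\eta_s$, so the $U$-invariant family $G_{0,1}$ of Proposition \ref{cosets} is constant. Thus $h(\eta_s)$ is $0$ or $\log2$. As $\eta_s\{x_0=1\}<\frac12$, we have $h(\eta_s)\leq H_0<\log2$.
\end{proof}

\begin{Rem}\label{mixing}
We recall why an atomless mixing measure $\mu$ is the Haar measure. For a character $\chi$ and a power of two $q$, formula \eqref{frobenius} gives $\int\chi\,d\mu=\int\chi\cdot(\chi\circ U^q)\,d\mu$, which tends to $(\int\chi\,d\mu)^2$. All Fourier coefficients of $\mu$ are therefore $0$ or $1$. So $\mu$ is the Haar measure of an infinite closed invariant subgroup, which must be $X$.
\end{Rem}

\section{Measures of tree type}
\label{tree}

The next proposition completes the proof of Theorem B.

\begin{Prop}\label{perturbation}
Let $\mu$ be an ergodic measure and let $s>0$. Then $\lambda=\mu*\eta_s$ is atomless, ergodic and of tree type, and $h(\lambda)=h(\mu)$.
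\end{Prop}

The idea is that two ribbons which are as close as possible cannot move towards each other. Along the edge of a large hole, one additional gasket reverses all the steps, and so destroys a positive proportion of the ribbons. This is impossible, because adding one gasket does not change the almost sure properties of $\lambda$.

We need three lemmas. Given $d\geq1$, call a site $p$ {\em critical} for $x$ if $p$ and $p+(d,-d)$ belong to $Z(x)$ and $\sigma_x$ makes different steps at these two sites.

\begin{Lem}\label{critical}
Let $\lambda$ be of ribbon type, and let $d\geq1$ be minimal with $\lambda(Z\cap U^{-d}Z)>0$. Then the origin is critical with probability $\kappa>0$. Almost surely, every critical site $p$ satisfies $\sigma_x(p)=p+e_2$.
\end{Lem}

\begin{proof}
The integer $d$ exists by Poincar\'e recurrence. If $p$ is critical and $\sigma_x(p)=p+e_1$, the images of $p$ and $p+(d,-d)$ are sites of $Z(x)$ which differ by $(d-1,1-d)$. This is almost surely excluded, by the minimality of $d$ if $d\geq2$, and by the injectivity of $\sigma_x$ on $Z(x)$ if $d=1$.

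Suppose that $\kappa=0$. Then, for almost every $x$ in $Z\cap U^{-d}Z$, the trajectories of $0$ and $(d,-d)$ make the same steps forever. The trajectory of $0$ determines $x$ on $\N^2$: it provides an occupied site in each $I_i$, and $x|_{I_i}$ is determined by $x|_{I_{i-1}}$ and one value. So the set $W$ of those $x$ which agree with $U^dx$ on $\N^2$ has positive measure. Since $TS(W)\subset W$, the set $\bigcap_{i\geq0}(TS)^iW$ has the same measure. But it consists of fixed points of $U^d$, so it is finite, whereas $\lambda$ has no atoms.
\end{proof}

\begin{Lem}\label{flux}
Let $\lambda$ be of ribbon type, and set $\rho=\lambda(Z)$ and
$$\Phi_n(x)=\frac1n\min_{|c|\leq n+1}\card\bigl(Z(x)\cap(c+I_n)\bigr).$$
Then $(\rho-\Phi_n)^+$ tends to $0$ in $L^1(\lambda)$.
\end{Lem}

\begin{proof}
Let $0<\delta<1$, $t=\lceil\delta n\rceil$ and $Q=\Delta_n\setminus\Delta_{n-t}$. The map $\sigma_x$ injects $Z(x)\cap(c+I_i)$ into $Z(x)\cap(c+I_{i+1})$. Hence
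$$t\card\bigl(Z(x)\cap(c+I_n)\bigr)\geq\card\bigl(Z(x)\cap(c+Q)\bigr).$$
Let $f$ be the average of the functions $\mathbf 1_Z\circ T_b$ for $b$ in a fixed square $B$. The right-hand side equals $\sum_{p\in c+Q}f(T_px)+O_B(n)$. As $\card Q\geq t(n-t)$, for $|c|\leq n+1$ it is at least
$$\rho\,t(n-t)-\sum_{|p|\leq3n}|f(T_px)-\rho|-O_B(n),$$
a quantity which does not depend on $c$. Dividing by $tn$ and integrating,
$$\limsup_n\int(\rho-\Phi_n)^+\,d\lambda\leq\delta+\frac{36}\delta\|f-\rho\|_1.$$
By the mean ergodic theorem, the last term tends to $0$ as $B$ grows. Since $\delta$ is arbitrary, the lemma follows.
\end{proof}

\begin{Lem}\label{hole}
Let $\omega\in\Sigma$ and $n=2^j-2$, with $j\geq2$. There is a site $c=c(\omega,n)$ with $|c|\leq n+1$ such that $g^\omega$ is $0$ on $c+\Delta_n$ and $1$ on $c+I_{n+1}$.
\end{Lem}

\begin{proof}
Put $q=2^j$ and write $\omega=a+q\omega'$, with $a\in\{0,\ldots,q-1\}^2$ and $\omega'\in\Sigma$. Take $c=a-(q-1,q-1)$. For $(k,l)$ in $\Delta_{q-1}$, we have $g^\omega_{c+(k,l)}=1$ if and only if $q-1-k$ and $q-1-l$ have no digit $1$ in common. If $k+l=q-1$, their digits are complementary. If $k+l<q-1$, their sum is at least $q$, so they have a digit $1$ in common.
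\end{proof}

\begin{proof}[Proof of Proposition \ref{perturbation}]
As $\eta_s$ is atomless, so is $\lambda$. As $\eta_s$ is weakly mixing, $\mu\otimes\eta_s$ is ergodic, and so is its factor $\lambda$. The usual bounds on the entropy of a sum of independent variables give $h(\mu)\leq h(\lambda)\leq h(\mu)+h(\eta_s)=h(\mu)$.

Assume that $\lambda$ is of ribbon type, and let $d$, $\kappa$, $\rho$ be as in Lemmas \ref{critical} and \ref{flux}. Let $x$ have law $\lambda$, let $\omega$ be an independent point of $\Sigma$ with law $\nu|_\Sigma$, and put $x'=x+g^\omega$. The Mecke equation \cite[Theorem 4.1]{LP} states that, for a nonnegative function $F$ and for $\omega$ independent of $\Pi$,
$$\E\,F(\Pi+\delta_\omega)=\frac1s\,\E\bigl[\Pi(\Sigma)F(\Pi)\bigr].$$
So the law of $x'$ is absolutely continuous with respect to $\lambda$. In particular, the last assertion of Lemma \ref{critical} holds for $x'$ too.

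Let $n=2^j-2$, $c=c(\omega,n)$ and $I=c+I_n$. The bounded functions $(\rho-\Phi_n)^+$ tend to $0$ in probability for $\lambda$, hence also for the law of $x'$. Therefore
\begin{equation}\label{lower}
\liminf_{j\to\infty}\frac1n\,\E\card(Z(x')\cap I)\geq\rho.
\end{equation}

We now bound the same quantity from above. Suppose that $p$ and $p'=p+(d,-d)$ lie in $I$ and that $p$ is critical for $x$. Then $\sigma_x(p)=p+e_2$ and $\sigma_x(p')=p'+e_1$. By Lemma \ref{hole}, $x'=x$ on $I$ and $x'=x+1$ on $c+I_{n+1}$. So $\sigma_{x'}(p)=p+e_1$ and $\sigma_{x'}(p')=p'+e_2$. By Lemma \ref{critical} applied to $x'$, one of the sites $p$, $p'$ is not in $Z(x')$. A site belongs to at most two such pairs, and $I$ is independent of $x$. Hence
$$\E\card\bigl((Z(x)\setminus Z(x'))\cap I\bigr)\geq\frac\kappa2(n+1-d).$$

Fix $r\geq1$. Whether $p$ belongs to $Z_r(x)$ depends only on the restriction of $x$ to $p-\Delta_r$. For all but at most $2r$ sites $p$ of $I$, this triangle is contained in $c+\Delta_n$, where $x'=x$. Up to these exceptions, $Z(x')\cap I$ is thus contained in $Z_r(x)$. It is disjoint from $Z(x)\setminus Z(x')$, which is also contained in $Z_r(x)$. So
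$$\E\card(Z(x')\cap I)\leq(n+1)\lambda(Z_r)-\frac\kappa2(n+1-d)+2r.$$
Comparing with \eqref{lower}, we get $\rho\leq\lambda(Z_r)-\kappa/2$ for every $r$. This is absurd, since $\lambda(Z_r)$ decreases to $\rho$.
\end{proof}

\begin{Cor}\label{generic}
The measures of tree type form a dense $G_\delta$ subset of the space of ergodic measures, endowed with the weak-$*$ topology.
\end{Cor}

\begin{proof}
As $s\to0$, we have $\eta_s\to\delta_0$, so $\mu*\eta_s\to\mu$. This proves density. The set $Z$ is closed, so $\mu(Z)=0$ is a $G_\delta$ condition. Every nonzero finite orbit meets $Z$: the map $x\mapsto T_{\sigma_x(0)}x$ has a periodic point among the points of the orbit with $x_0=1$. Hence the ergodic measures with $\mu(Z)=0$ are $\delta_0$ and the measures of tree type.
\end{proof}

\section{Measures of ribbon type}
\label{ribbon}

In view of Proposition \ref{half}, Theorem A follows from the next statement.

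\begin{Prop}\label{range}
For every $\alpha$ in $[0,1]$, there is a measure of tree type with entropy $\alpha\log2$ and a measure of ribbon type with entropy $\frac\alpha2\log2$.
\end{Prop}

Invariant measures of prescribed entropy are due to Einsiedler \cite{Ei}. We include a proof of the form we need.

\begin{Lem}\label{prescribed}
For every $\alpha$ in $[0,1]$, there is an ergodic measure with entropy $\alpha\log2$.
\end{Lem}

\begin{proof}
Let $q=2^j$. Restriction to the lines $l\in q\Z$ identifies $X$ with the group of solutions of $x_{k,l+q}=x_{k,l}+x_{k+q,l}$ on these lines. This group is a product of $q$ copies of $X$, one for each class of $k$ modulo $q$.

Choose subsets $R_j$ of $\Z/2^j\Z$, of cardinality $\lceil\alpha2^j\rceil$, such that $R_{j+1}$ projects into $R_j$. Put $\alpha_j=2^{-j}\card R_j$, so that $\alpha_j$ decreases to $\alpha$, and let
$$V_j=\{x\in X\mid x_{k,l}=0\mbox{ whenever }l\in2^j\Z\mbox{ and }k\bmod2^j\notin R_j\}.$$
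This group is invariant under $2^j\Z^2$, and \eqref{frobenius} shows that $V_{j+1}\subset V_j$. By the product decomposition, its restriction to any translate of $\Delta_n$ has $2^{\alpha_jn+O_j(1)}$ elements. So the average $\mu_j$ of the translates of its Haar measure has entropy $\alpha_j\log2$, and no invariant measure on the finite union $W_j$ of the translates of $V_j$ has larger entropy.

A limit point of $(\mu_j)$ is carried by $W=\bigcap_jW_j$. By upper semicontinuity, its entropy is at least $\alpha\log2$, and this is an upper bound for all invariant measures on $W$. The invariant measures on $W$ with entropy $\alpha\log2$ thus form a nonempty compact face of the simplex of invariant measures. Any extreme point of this face is ergodic.
\end{proof}

\begin{proof}[Proof of Proposition \ref{range}]
By Lemma \ref{prescribed} and Proposition \ref{perturbation}, there is a measure $\lambda$ of tree type with entropy $\alpha\log2$.

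For the second assertion, we substitute $\lambda$ for the Haar measure in the example of \cite[Section 6]{Qu}. Let $u\in X$ be the configuration which vanishes exactly at the sites $(k,l)$ with $k\equiv l\pmod3$. Define $\theta:X\to X$ by
$$\theta(y)_{2k,2l}=0,\qquad\theta(y)_{2k+1,2l}=\theta(y)_{2k,2l+1}=\theta(y)_{2k+1,2l+1}=y_{k,l}.$$
This map is injective and satisfies $\theta T_p=T_{2p}\theta$.

The measure $\lambda$ has finitely many ergodic components under $3\Z^2$, and they are translates of one another. Let $\lambda_0$ be one of them. It is atomless, and it gives $\Delta_n$ the entropy $n\alpha\log2+o(n)$. The image of $\lambda_0$ under $y\mapsto u+\theta(y)$ is invariant and ergodic under $6\Z^2$. The average $\mu$ of its $36$ translates is therefore an atomless ergodic measure. If $x=u+\theta(y)$, then knowing $(x_{k,0})_{0\leq k\leq2n+1}$ amounts to knowing $(y_{k,0})_{0\leq k\leq n}$. Hence $h(\mu)=\frac\alpha2\log2$.

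We check that, for $x=u+\theta(y)$, no trajectory of $\sigma_x$ steps onto the diagonal. If $k$ is even, the site $(k,k)$ is not occupied. If $k$ is odd, then $x_{k-1,k-1}=0$ and $x_{k+1,k-1}=1$, whence
$$x_{k,k-1}=x_{k-1,k}=x_{k,k}+1.$$
So either $(k,k)$ is not occupied, or neither of its two possible antecedents is. The sites $(2,0)$ and $(-2,0)$ are occupied and lie on opposite sides of the diagonal, so their trajectories never meet. Thus $\mu$ is not of tree type, and it is of ribbon type.
\end{proof}

\end{document}
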